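\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Pichat}{\widehat{\operatorname{Pic}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}

\title[Unitary connections over number fields]
{Line bundles with unitary connections over number fields.\\
An elementary proof of a theorem of Bost and K\"unnemann}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

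\begin{abstract}
Bost and K\"unnemann have shown that a line bundle with connection on a
smooth projective variety over a number field is torsion as soon as the
connection is unitary at one archimedean place. Their proof applies the
Schneider--Lang theorem on commutative algebraic groups, which rests on
transcendence theory in several complex variables.

We prove their theorem without quoting any transcendence result. In the
first section, we bound the number of algebraically independent periodic
functions with algebraic Taylor expansions, by means of the box principle
and of the maximum principle in one variable. In the second one, we apply
this bound to the squared norm of a rational section of the line bundle,
and we recover the description of the kernel of the first Chern class in
arithmetic Hodge cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
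\section{Introduction}

\noindent{\bf 0.1.}
Let $X$ be a smooth, projective, geometrically connected variety over a
number field $K$, and let $\nabla:L\to L\otimes\Omega^1_{X/K}$ be a
connection on a line bundle $L$ over $X$. An embedding
$\sigma:K\hookrightarrow\C$ turns these data into a holomorphic line bundle
with connection $(L_\sigma,\nabla_\sigma)$ on $X_\sigma(\C)$. We call
$\nabla_\sigma$ \emph{unitary} for a hermitian metric on $L_\sigma$ when
the $\mathcal C^\infty$-connection $\nabla_\sigma+\ol\partial$ preserves
this metric. The main theorem of Bost and K\"unnemann
\cite[Theorems 3.1.1 and 3.2.5]{BK} is the following assertion:

\smallskip
\noindent\emph{If $\nabla_\sigma$ is unitary for some $\sigma$ and some
metric, then this metric is flat, and a positive tensor power of
$(L,\nabla)$ is isomorphic to $(\cO_X,d)$.}
\smallskip

It has two other formulations. One concerns the hermitian line bundles
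whose arithmetic Atiyah class vanishes, and the other the rational points
in the maximal compact subgroup of a universal vector extension. The
purpose of this note is to give a short and direct proof of all three
(Theorem \ref{main} \emph{infra}).

\vspace{\baselineskip}

\noindent{\bf 0.2.}
The first results in this direction are due to Bertrand (see \cite{Be}).
He dealt with a real embedding $\sigma$ and a Picard variety with real
multiplication, using W\"ustholz's analytic subgroup theorem. The general
proof in \cite{BK} is, to our knowledge, the simplest one available so far.
It passes to an abelian variety $A$ through the universal vector extension
of $\Pic^0_{X/K}$, and makes the $\mathbb G_m$-torsor of $L$ into a
commutative algebraic group, in whose Lie algebra $\nabla$ defines a
hyperplane. After $A$ has been replaced by its product with its complex
conjugate, the Schneider--Lang theorem \cite[IV.4, Theorem 2]{La} shows that
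this hyperplane comes from an algebraic subgroup, and an isogeny argument
concludes.

The whole Diophantine content of that proof lies in the theorem it quotes.
This theorem depends in turn on a description of the exponential maps of
commutative algebraic groups by meromorphic functions of finite order, and
on the Schneider--Lang criterion for Cartesian products in $\C^n$, with its
Schwarz lemma in several variables (\cite{Sc}, \cite[Chapter IV]{La}; see
also \cite[Chapter 4]{Wa} and \cite{Gr}).

\vspace{\baselineskip}

\noindent{\bf 0.3.}
Our argument runs as follows. On an abelian variety $\C^g/\Lambda$, a
rational section of $L$, written in a horizontal frame, is a meromorphic
function $u$ on $\C^g$. Unitarity means that $|u|^2$ is $\Lambda$-periodic.
When $z$ and $\ol z$ are treated as independent variables, $|u|^2$, together
with $g$ coordinate functions and their conjugates, gives $2g+1$ functions
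on $\C^{2g}$, with $2g$ independent periods and algebraic Taylor
coefficients. We show that such functions satisfy a polynomial relation.
This relation leaves only finitely many values for the monodromy.

Two observations make the existence of the relation easy to prove. Firstly,
by periodicity, the auxiliary function has the same germ at all periods, so
that all the arithmetic takes place at the origin. Secondly, only its first
non-vanishing derivatives at the origin need to be bounded. A derivative of
order $T$ in $n$ variables involves one of them at least $T/n$ times, and
the maximum principle in that single variable is enough. The resulting
estimate is so strong that every other quantity may be bounded crudely by
$T^{O(T)}$.

Consequently we need neither the group structure on the torsor, nor its
exponential map and its subgroups, nor a Schwarz lemma for Cartesian
products. Real and non-real embeddings are treated alike. Universal vector
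extensions occur only in the formulation which mentions them. The results
used without proof are classical facts of algebraic geometry; those on
abelian varieties and connections are stated in Appendix \ref{app}.

\vspace{\baselineskip}

\noindent{\bf 0.4.}
Several of the ideas involved are borrowed. The reduction to abelian
varieties and the introduction of the conjugate variables come from
\cite[Section 3]{BK}, where the latter extends Bertrand's use of real
periods. Theorem \ref{periodic} is in substance the periodic case of the
Schneider--Lang criterion, and its proof follows the method of Gel'fond and
Schneider, as organized by Lang \cite[Chapter III]{La}. The restriction of
partial derivatives to a complex line is familiar from Baker's method
\cite[Chapter 2]{Ba}. What we contribute is the combination of these ideas
into a complete proof of the above size. The analogue over function fields
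in \cite[Section 4]{BK} is an independent result, which involves no
transcendence, and is not considered here.

Throughout, $\Qb$ denotes the field of algebraic numbers in $\C$. The
\emph{house} of an algebraic number is the largest modulus of its
conjugates.

\section{Periodic functions with algebraic Taylor expansions}

\subsection{A criterion for algebraic dependence}

This section is devoted to the next statement.

\begin{theorem}\label{periodic}
Let $n\geq1$, and let $f_0,\dots,f_n$ be meromorphic functions on $\C^n$,
holomorphic at $0$, which satisfy the following conditions.
\begin{enumerate}
\item[{\bf P}]
They admit as common periods the vectors $\gamma_1,\dots,\gamma_n$ of some
$\C$-basis of $\C^n$.
\item[{\bf G}]
There is an entire function $\theta$ with $\theta(0)\neq0$ such that
$\theta,\theta f_0,\dots,\theta f_n$ are entire, and bounded by
$e^{c(1+|z|^2)}$ for some constant $c$.
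\item[{\bf A}]
They belong to a finitely generated $\Qb$-algebra $R$ of germs of
holomorphic functions at $0$, which is stable under
$\partial/\partial z_1,\dots,\partial/\partial z_n$, and whose elements take
algebraic values at $0$.
\end{enumerate}
Then $f_0,\dots,f_n$ are algebraically dependent over $\C$.
\end{theorem}

\subsection{Two lemmas}

The first one is Siegel's form of the box principle.

\begin{lemma}\label{box}
Consider $M\geq1$ linear forms in $m\geq2M$ variables, with coefficients in
$\Z$ of modulus at most an integer $B\geq1$. They have a common zero in
$\Z^m\setminus\{0\}$ whose coordinates have modulus at most $mB$.
\end{lemma}

\begin{proof}
Put $H:=mB$. Each form takes at most $H^2+1<(H+1)^2$ values on the set
$\{0,\dots,H\}^m$, which has at least $(H+1)^{2M}$ elements. Hence all the
forms agree at two distinct points of this set, and we take their
difference.
\end{proof}

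The second one contains all the analysis we need.

\begin{lemma}\label{line}
Let $S$ and $T$ be positive integers. Let $G$ be an entire function on
$\C^n$ which vanishes to order at least $T$ at each point of $\Z^n$, and
satisfies $|G|\leq M$ on the polydisc $\max_i|t_i|\leq3S$. For every
$\beta\in\N^n$ with $|\beta|=T$, we have
\[
|\partial^\beta G(0)|\leq T!\;2^{-ST/n}M .
\]
\end{lemma}

\begin{proof}
We may assume that $b:=\beta_1\geq T/n$. The function of one variable
\[
h(t):=(\partial_2^{\beta_2}\cdots\partial_n^{\beta_n}G)(t,0,\dots,0)
\]
vanishes to order at least $b$ at each integer. Cauchy's inequalities give
$|h(t)|\leq\beta_2!\cdots\beta_n!\,M$ for $|t|\leq3S$. The function
\[
h(t)\,t^{-b}\prod_{j=1}^S(1-t/j)^{-b}
\]
is entire, and its value at $0$ is $\partial^\beta G(0)/b!$. On the circle
$|t|=3S$, we have $|t|\geq1$ and $|1-t/j|\geq2$ for $1\leq j\leq S$. By the
maximum principle,
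$|\partial^\beta G(0)|\leq\beta_1!\cdots\beta_n!\,2^{-Sb}M$.
\end{proof}

\subsection{Proof of Theorem \ref{periodic}}

Suppose that $f_0,\dots,f_n$ are algebraically independent. Complete them to
a system of generators $y_0=f_0,\dots,y_n=f_n,y_{n+1},\dots,y_r$ of $R$.
After subtracting algebraic constants from the $y_i$ and rescaling $\theta$,
we may assume that $y_i(0)=0$ for every $i$ and that $\theta(0)=1$. The
constants implied by the symbol $O$ will depend only on these data and on
the choices made in \ref{size}.

\subsubsection{The derivatives at the origin}\label{size}
By {\bf A}, we may choose a positive integer $q$ and a number field
$K\subset\C$, of degree $d$ say, such that the derivations
$\delta_j:=q\,\partial/\partial z_j$ satisfy
\[
\delta_jy_i=Q_{ij}(y),\qquad Q_{ij}\in\cO_K[Y_0,\dots,Y_r].
\]
We also fix a $\Z$-basis of $\cO_K$. We claim that, for any integer $T\geq2$
and any $\alpha\in\N^n$ and $\mu\in\N^{n+1}$ with $|\alpha|,|\mu|\leq T$, the
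monomial $f^\mu:=f_0^{\mu_0}\cdots f_n^{\mu_n}$ satisfies:
\begin{equation}\label{house}
(\delta^\alpha f^\mu)(0)\ \text{ lies in $\cO_K$ and has house at most }
T^{O(T)}.
\end{equation}

Indeed, put $\Delta_j:=\sum_iQ_{ij}\,\partial/\partial Y_i$, so that
$\delta_j(Q(y))=(\Delta_jQ)(y)$ for any polynomial $Q$. Since $y(0)=0$, the
number in \eqref{house} is the constant term of
$\Delta_1^{\alpha_1}\cdots\Delta_n^{\alpha_n}Y^\mu$. Applying $\Delta_j$ to
$Q$ raises its degree by at most $O(1)$, and multiplies the sum of the
houses of its coefficients by at most $O(\deg Q)$. This is done at most $T$
times, to polynomials of degree $O(T)$, whence \eqref{house}.

\subsubsection{The auxiliary function}
Let $N\geq2d(n+1)$ be an integer, and put
\[
D:=2dN^n,\qquad T_0:=N^{n+1}.
\]
Then $(n+1)D\leq T_0$ and $D^{n+1}\geq2dT_0^n$. We look for integers $p_\mu$
such that
\[
F:=\sum_{0\leq\mu_0,\dots,\mu_n<D}p_\mu f^\mu
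\]
satisfies $\delta^\alpha F(0)=0$ whenever $|\alpha|<T_0$. In our basis of
$\cO_K$, these conditions become at most $dT_0^n$ linear equations in
$D^{n+1}$ unknowns. By \eqref{house}, their coefficients are integers of
modulus at most $T_0^{O(T_0)}$. Lemma \ref{box} provides a non-zero solution
with $|p_\mu|\leq T_0^{O(T_0)}$.

As the $f_i$ are algebraically independent, $F$ is not zero. Let $T\geq T_0$
be its order of vanishing at $0$, and choose $\alpha$ with $|\alpha|=T$ such
that $\xi:=\delta^\alpha F(0)\neq0$. By \eqref{house} again, $\xi$ is an
element of $\cO_K$ of house at most $T^{O(T)}$. Its norm is a non-zero
integer, and therefore
\begin{equation}\label{lower}
|\xi|\geq T^{-O(T)}.
\end{equation}

\subsubsection{The contradiction}
By {\bf G}, the function $\theta^{(n+1)D}F$ is entire. Its derivatives of
order $T$ at $0$ coincide with those of $F$. By {\bf P}, the function $F$ is
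holomorphic and vanishes to order $T$ at each point of
$\Z\gamma_1+\dots+\Z\gamma_n$. Hence
\[
G(t):=(\theta^{(n+1)D}F)(t_1\gamma_1+\dots+t_n\gamma_n)
\]
vanishes to order at least $T$ on $\Z^n$.

Let $S:=\lfloor T^{1/(2n+2)}\rfloor$. Since $D\leq2dT^{n/(n+1)}$, we have
$DS^2\leq2dT$. On the polydisc $\max_i|t_i|\leq3S$, Condition {\bf G} thus
yields
\[
|G|\leq D^{n+1}\,\max_\mu|p_\mu|\;e^{O(DS^2)}\leq T^{O(T)}.
\]
Each $\delta_j$ is a fixed linear combination of the
$\partial/\partial t_i$. Lemma \ref{line} now shows that
\begin{equation}\label{upper}
|\xi|\leq e^{O(T)}\max_{|\beta|=T}|\partial^\beta G(0)|
\leq T^{O(T)}\,2^{-ST/n}.
\end{equation}
From \eqref{lower} and \eqref{upper} we obtain
$\lfloor T^{1/(2n+2)}\rfloor=O(\log T)$. Since $T\geq N^{n+1}$, this is
impossible when $N$ is large. \qed

\section{Line bundles with unitary connections}

We first consider abelian varieties over $\Qb$. Then we pass to arbitrary
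smooth projective varieties over number fields, and finally we turn to the
kernel of the first Chern class in arithmetic Hodge cohomology.

\subsection{The case of abelian varieties}

\begin{theorem}\label{abelian}
Let $L$ be a line bundle with an integrable connection $\nabla$ on an
abelian variety $A$ over $\Qb$. If the monodromy
$\rho:H_1(A(\C),\Z)\to\C^*$ of $(L,\nabla)$ takes its values in $U(1)$,
then its image is finite.
\end{theorem}

The proof occupies the next three paragraphs. We may assume that
$g:=\dim A$ is positive.

\subsubsection{A rational section in a horizontal frame}\label{frame}
A basis of $\Lie A$ over $\Qb$ identifies $A(\C)$ with a torus
$\C^g/\Lambda$, in such a way that the $\partial/\partial z_j$ are algebraic
vector fields on $A$, defined over $\Qb$. Choose an affine open
neighbourhood $U$ of $0$ in $A$, a generator $s$ of $L$ over $U$, and
functions $x_1,\dots,x_g$ in $\cO(U)$ which are local coordinates at $0$.
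We regard rational functions on $A$ as $\Lambda$-periodic functions on
$\C^g$.

The pull-back of $L$ to $\C^g$ has a horizontal frame $e$ with $e(0)=s(0)$.
Write $s=ue$. The function $u$ is meromorphic on $\C^g$ and holomorphic at
$0$. It satisfies $u(0)=1$ and
\begin{equation}\label{mult}
u(z+\lambda)=\rho(\lambda)^{-1}u(z)\qquad(\lambda\in\Lambda).
\end{equation}
Moreover $\nabla s=s\otimes\omega$ for some $\omega$ in $\Omega^1(U)$, and
consequently $du=u\omega$. This shows that \emph{the finitely generated
$\Qb$-algebra $R_0:=\cO(U)[u]$ is stable under the $\partial/\partial z_j$,
and its elements take algebraic values at $0$.}

The sum $E$ of the polar divisors of $x_1,\dots,x_g$ and $s$ does not pass
through $0$. Let $\theta$ and $H$ be the theta function and the hermitian
form attached to $E$ in A.1. Then $\theta(0)\neq0$, and the functions
$\theta$, $\theta x_i$ and $\theta u$ are entire. Since $|x_i|$ and $|u|$
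are $\Lambda$-periodic, their moduli become $\Lambda$-periodic, hence
bounded, after multiplication by $e^{-\pi H(z,z)/2}$. Thus \emph{$\theta$,
$\theta x_i$ and $\theta u$ are bounded by $e^{c(1+|z|^2)}$ for some $c$.}

\subsubsection{The conjugate variables}
For any meromorphic function or germ $f$ on $\C^g$, put
$f^*(w):=\ol{f(\ol w)}$. On the space $\C^{2g}$ of pairs $(z,w)$, consider
the $2g+1$ functions
\[
x_1(z),\dots,x_g(z),\qquad x_1^*(w),\dots,x_g^*(w),\qquad
v(z,w):=u(z)u^*(w).
\]
They satisfy the hypotheses of Theorem \ref{periodic}, with $n=2g$.

Indeed, by \ref{frame}, Condition {\bf G} holds with the entire function
$\theta(z)\theta^*(w)$. Since $\Qb$ is stable under complex conjugation,
Condition {\bf A} holds with the algebra generated by the germs $f(z)$ and
$f^*(w)$, for $f$ in $R_0$. Finally, \eqref{mult} gives
\[
v(z+\lambda,w+\ol\lambda)=|\rho(\lambda)|^{-2}\,v(z,w)=v(z,w),
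\]
so that the vectors $(\lambda,\ol\lambda)$, for $\lambda$ in $\Lambda$, are
common periods of our functions. They span $\C^{2g}$: if a $\C$-linear form
$\ell_1(z)+\ell_2(w)$ vanishes on them, then the $\R$-linear map
$z\mapsto\ell_1(z)+\ell_2(\ol z)$ vanishes on $\Lambda$, hence on $\C^g$,
and $\ell_1=\ell_2=0$. This establishes {\bf P}.

\subsubsection{End of the proof of Theorem \ref{abelian}}
By Theorem \ref{periodic}, there is a non-zero polynomial $P$ such that
\[
P\bigl(x(z),x^*(w),v(z,w)\bigr)=0
\]
identically. The functions $x_i(z)$ and $x_i^*(w)$ are local coordinates at
the origin of $\C^{2g}$. We may therefore fix $(z,w)$ near the origin such
that $v(z,w)\neq0$ and such that the polynomial $P(x(z),x^*(w),Y)$ in
$\C[Y]$ is not zero. Evaluating the above identity at $(z+\lambda,w)$, we
see that $\rho(\lambda)^{-1}v(z,w)$ is a root of this polynomial for every
$\lambda$ in $\Lambda$. Hence $\rho(\Lambda)$ is finite. \qed

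\subsection{The case of smooth projective varieties}

\subsubsection{Notation}\label{notation}
Let $X$ be a smooth, projective, geometrically connected variety over a
number field $K$, with structural morphism $\pi$. Let $\Sigma$ be a
non-empty set of embeddings of $K$ in $\C$, stable under conjugation. A
hermitian line bundle $\ol L$ on $X$ consists of a line bundle $L$ and of a
conjugation invariant family of $\mathcal C^\infty$-metrics on the
$L_\sigma$, for $\sigma\in\Sigma$. Their isometry classes form a group
$\Pichat(X)$.

The class $\hat c_1^H(\ol L)$, or arithmetic Atiyah class of $\ol L$, is
defined in \cite[Section 2]{BK} as the isomorphism class of the extension of
$1$-jets of $L$, equipped with the $\mathcal C^\infty$-splitting given by
the Chern connection. It is zero when this splitting comes from an algebraic
one. In other words, by definition, \emph{$\hat c_1^H(\ol L)=0$ if and only
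if $L$ admits a connection $\nabla$ over $K$ such that $\nabla_\sigma$ is
unitary for the given metric, for every $\sigma$ in $\Sigma$.}

\begin{theorem}[Bost--K\"unnemann]\label{main}
With the above notation, the following assertions hold.

\emph{(i)} Let $(L,\nabla)$ be a line bundle with connection on $X$. Assume
that, for some embedding $\sigma$, the connection $\nabla_\sigma$ is unitary
for a hermitian metric on $L_\sigma$. Then this metric has zero curvature,
and $(L,\nabla)^{\otimes m}\simeq(\cO_X,d)$ over $K$ for some $m\geq1$. Thus
$L$ is torsion, and $\nabla$ is the canonical connection of this torsion
line bundle.

\emph{(ii)} If $\ol L$ is a hermitian line bundle on $X$ such that
$\hat c_1^H(\ol L)=0$, then a positive power of $\ol L$ lies in
$\pi^*\Pichat(\Spec K)$.

\emph{(iii)} Let $B^\#$ be the universal vector extension of an abelian
variety $B$ over $K$, for instance of $\Pic^0_{X/K}$. If a point $P$ of
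$B^\#(K)$ lies in a compact subgroup of $B^\#_\sigma(\C)$ for some embedding
$\sigma$, then $P$ is torsion.
\end{theorem}

\begin{proof}
(i) The curvature of $\nabla_\sigma+\ol\partial$ has type $(2,0)$ because
$\nabla_\sigma$ is holomorphic, and it is purely imaginary by unitarity. So
it vanishes. As parallel transport preserves the metric, the monodromy
$\rho$ of $\nabla_\sigma$ takes its values in $U(1)$.

To see that $\rho$ has finite order, extend the scalars to $\Qb$ by means of
$\sigma$, and consider an Albanese morphism $a:X_{\Qb}\to A$. By A.2 and
A.3, there are an integer $k\geq1$ and a line bundle $M$ in $\Pic^0(A)$ such
that $L_{\Qb}^{\otimes k}\simeq a^*M$, and $M$ admits a connection
$\nabla_M$. The connections $\nabla^{\otimes k}$ and $a^*\nabla_M$ differ by
a global $1$-form, which comes from $A$ by A.3. After adding this form to
$\nabla_M$, we have
\[
(L,\nabla)_{\Qb}^{\otimes k}\simeq a^*(M,\nabla_M).
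\]
The connection $\nabla_M$ is integrable by A.2, and its monodromy $\rho_M$
satisfies $\rho_M\circ a_*=\rho^k$. Since $a_*$ is surjective on $H_1$, the
character $\rho_M$ is unitary. Theorem \ref{abelian} shows that it has
finite order. Hence $\rho^m=1$ for some $m\geq1$.

The horizontal sections of $L_\sigma^{\otimes m}$ therefore form a complex
line, and the non-zero ones vanish nowhere. By GAGA and flat base change,
this line is the complexification of the kernel of the $K$-linear map
\[
\nabla^{\otimes m}:H^0(X,L^{\otimes m})\longrightarrow
H^0(X,L^{\otimes m}\otimes\Omega^1_{X/K}).
\]
Any non-zero element of this kernel trivializes $(L,\nabla)^{\otimes m}$
over $K$.

(ii) Apply (i) to the connection provided by \ref{notation}. For each
$\sigma$ in $\Sigma$, a horizontal generator of $L^{\otimes m}$ has constant
norm on $X_\sigma(\C)$, since $\nabla_\sigma$ is unitary. Hence
$\ol L^{\otimes m}$ comes from $\Spec K$.

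(iii) By A.4, the point $P$ defines a line bundle with integrable connection
on the dual $A$ of $B$, whose monodromy at $\sigma$ lies in a compact
subgroup of $\Hom(H_1(A_\sigma(\C),\Z),\C^*)$. This monodromy is thus
unitary, and has finite order by Theorem \ref{abelian}. By A.4 again, $P$
has finite order in $B_\sigma^\#(\C)$, hence in $B^\#(K)$.
\end{proof}

\subsection{The kernel of $\hat c_1^H$}

For completeness, we deduce the finiteness statement
\cite[Corollary 3.3.1]{BK}, in the same way as in \emph{loc.\ cit.}

\begin{corollary}
The subgroup $\pi^*\Pichat(\Spec K)$ of $\ker\hat c_1^H$ has finite index.
\end{corollary}

\begin{proof}
The connection $d$ is unitary for constant metrics on $\cO_X$, so this
subgroup is indeed contained in the kernel. By Theorem \ref{main} (ii),
forgetting the metric maps $\ker\hat c_1^H$ to the torsion subgroup of
$\Pic(X)$. The latter is finite, because $\Pic(X)$ is finitely generated by
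the theorems of Mordell--Weil and N\'eron--Severi. Finally, suppose that
$\ol L$ lies in $\ker\hat c_1^H$ and that $L$ has a global generator $s$.
Generators of $L^{\otimes m}$ are unique up to $K^*$, so (ii) shows that
some power of $s$, and hence $s$ itself, has constant norm on each
$X_\sigma(\C)$. Thus $\ol L$ comes from $\Spec K$.
\end{proof}

\appendix

\section{Abelian varieties and connections}\label{app}

We state here the classical facts quoted in Section 2. None of them involves
transcendental number theory.

\smallskip

\noindent{\bf A.1.}
Let $E$ be an effective divisor on a complex torus $\C^g/\Lambda$. By the
theorem of Appell--Humbert \cite[\S\S2--3]{Mu}, the inverse image of $E$ in
$\C^g$ is the divisor of an entire function $\theta$ such that
\[
\theta(z+\lambda)=\varepsilon(\lambda)\,
e^{\pi H(z,\lambda)+\pi H(\lambda,\lambda)/2}\,\theta(z)
\qquad(\lambda\in\Lambda),
\]
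where $H$ is a hermitian form and $|\varepsilon(\lambda)|=1$. In particular,
$|\theta(z)|\,e^{-\pi H(z,z)/2}$ is $\Lambda$-periodic.

\smallskip

\noindent{\bf A.2.}
A line bundle $L$ on a smooth projective variety $Y$ over $\Qb$ admits a
connection if and only if its Atiyah class in $H^1(Y,\Omega^1_Y)$ is zero.
This may be tested over $\C$, where it means that $c_1(L)$ is torsion in
$H^2(Y(\C),\Z)$ \cite{At}. Hence \emph{$L$ admits a connection if and only
if a positive power of $L$ lies in $\Pic^0(Y)$.} On an abelian variety,
every connection on a line bundle in $\Pic^0$ is integrable. Indeed, over
$\C$ such a bundle is defined by a character of the period lattice
\cite[\S2]{Mu}, so that it has one integrable connection, and global
holomorphic $1$-forms are closed.

\smallskip

\noindent{\bf A.3.}
Let $Y$ be a connected smooth projective variety over $\Qb$. The choice of a
point of $Y$ determines an Albanese morphism $a:Y\to A$ to an abelian
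variety over $\Qb$. The maps
\[
a^*:\Pic^0(A)\longrightarrow\Pic^0(Y),\qquad
a^*:H^0(A,\Omega_A^1)\longrightarrow H^0(Y,\Omega_Y^1)
\]
are bijective, and $a_*:H_1(Y(\C),\Z)\to H_1(A(\C),\Z)$ is surjective. See
\cite[expos\'e 236]{FGA} for the construction of $a$ and its compatibility
with base change, and \cite[Chapter 2, \S6]{GH} for its description over
$\C$.

\smallskip

\noindent{\bf A.4.}
This paragraph serves only to interpret assertion (iii) of Theorem
\ref{main}. Let $A$ and $B$ be dual abelian varieties over a subfield $K$ of
$\C$. The universal vector extension $B^\#$ is the moduli scheme of line
bundles with integrable connection on $A$, rigidified at the origin, and
monodromy defines an isomorphism of Lie groups
\[
B^\#(\C)\stackrel{\sim}{\longrightarrow}\Hom(H_1(A(\C),\Z),\C^*).
\]
See \cite[Chapter I]{MM} and \cite{Me}.

\end{document}
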